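\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{Commutative $C^*$-algebras that are not Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Banach algebra is a Calkin algebra if it is isomorphic to the bounded
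operators modulo the compact operators on some Banach space, separable or
not. We prove a criterion that prevents a $C^*$-algebra from being a Calkin
algebra, and deduce that not every $C(K)$ is one. The criterion applies to
$C([0,1]^\kappa)$ when $\kappa$ exceeds the continuum $\cc$, to $C(G)$ for
every compact group of weight greater than $\cc$, and to every unital
$\mathcal{Z}$-stable $C^*$-algebra of density greater than $\cc$. Related
arguments exclude $L(H)$ for Hilbert spaces of dimension at least $\cc$ and,
in the Cohen model, a simple $C^*$-algebra of density $\aleph_2\le\cc$.
\end{abstract}

\section{The main results}

Write $L(X)$ and $\K(X)$ for the bounded and the compact operators on a
complex Banach space $X$. As in Motakis \cite{Mo}, a unital Banach algebra
is called a Calkin algebra if, for some $X$, it is isomorphic as a Banach
algebra to $L(X)/\K(X)$. Tarbard \cite[p.~134]{Ta} recorded the question of
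which algebras arise in this way. The scalar field does, by the theorem of
Argyros and Haydon \cite{AH}. Motakis, Puglisi, and Zisimopoulou \cite{MPZ}
realized $C(K)$ for countable compact $K$ and asked which compact spaces
$K$ are possible. Motakis \cite{Mo} proved that all metrizable ones are.
Recent realization results for inverse limits of finite dimensional
algebras are in \cite{LS}.

In the other direction, Horv\'ath and Kania \cite{HK} counted isomorphism
types to show that, for each infinite cardinal $\lambda$, there are algebras
$C(K)$ and simple AF algebras of density at most $2^\lambda$ that are not
Calkin algebras of spaces of density $\lambda$. They asked whether their
examples can be realized on larger spaces; see also the last section of
\cite{Mo}. The first algebras that are not Calkin algebras of any space were
found by A.~and P.~Acuaviva \cite[Theorem 6.1]{AA}. These are specially
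constructed, large, topologically simple algebras, so they are not
commutative. As far as we know, it has remained open whether every $C(K)$ is
a Calkin algebra, and no counterexample was known among commutative Banach
algebras or among $C^*$-algebras.

Corollary \ref{CK} gives a negative answer in ZFC. For instance,
$C([0,1]^\kappa)$ is not a Calkin algebra when $\kappa>\cc=2^{\aleph_0}$.
All our ZFC examples have density greater than $\cc$. Corollary
\ref{small} shows that examples of density at most $\cc$ exist
consistently, but we do not know whether they exist in ZFC.

The plan of the proof comes from the work of Johnson, Phillips, and
Schechtman on the SHAI property \cite[Theorem 1.4]{JPS}. To rule out a
surjective homomorphism onto $L(Y)$, they use it to carry a family of
idempotents with uniformly bounded finite sums into $L(Y)$. They then prove
a bounded completeness property, which makes every subfamily strongly
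summable, and find that there are too many sums. We do the same with the
quotient map from $L(X)$ onto its Calkin algebra. Now, however, the family
has to travel against the direction of the homomorphism, and arbitrary
liftings need not have bounded sums. Proposition \ref{lifting}, which is the
new ingredient, overcomes this.

We first collect the classical facts that we use. The unit vectors of $c_0$
and $\ell^p$ are denoted by $e_n$. A series $\sum b_n$ in a Banach space is
weakly unconditionally Cauchy (wuC) exactly when $e_n\mapsto b_n$ extends to
an operator on $c_0$. By the Bessaga--Pe\l czy\'nski theorem, wuC series
converge unconditionally in a space that contains no copy of $c_0$
\cite[Section 2.4]{AK}. If $X$ is such a space, then every operator
$\Lambda\colon c_0\to L(X)$ therefore extends, with the same norm, to
$\ell^\infty$ by the formula
\begin{equation}\label{strong}
\widetilde\Lambda(t)x=\sum_{n=1}^\infty t_n\Lambda(e_n)x
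\qquad (t\in\ell^\infty,\ x\in X).
\end{equation}
This familiar device (compare \cite{Ka}) is our form of bounded
completeness. To see that it produces too many operators we use a theorem of
Rosenthal \cite[Proposition 1.2 and the remarks after it]{Ro}: if $\Psi$ is
an operator from $\ell^\infty$ into a Banach space and
$\|\Psi(e_n)\|\not\to0$, then that space contains a copy of $\ell^\infty$.
By the Josefson--Nissenzweig theorem \cite[Chapter XII]{Di}, every infinite
dimensional Banach space admits a noncompact operator into $c_0$. If $E$ is
$c_0$ or $\ell^2$, then the identity of $E$ factors through every noncompact
operator on $E$ (for $c_0$, see \cite[Sections 2.4 and 2.5]{AK}).

Two elementary observations will be used without comment. Since
$\cc^{\aleph_0}=\cc$, a Banach space has density greater than $\cc$ if and
only if it has more than $\cc$ elements. Also, the ranges of a norm separable
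set of compact operators span a separable subspace.

The following lemma says that a separable space can be enlarged to another
separable space in only continuum many ways.

\begin{lemma}\label{types}
Let $X_0$ be a separable subspace of $X$, and let
$(T_\gamma)_{\gamma\in\Gamma}$ be a family in $L(X)$ with $|\Gamma|>\cc$.
For each $\gamma$, let $Y_\gamma$ be a closed separable subspace of $X$
containing $X_0$ and $T_\gamma X_0$. Then there are $\alpha\ne\beta$ in
$\Gamma$ and a linear isometry $U\colon Y_\beta\to Y_\alpha$ such that
\[
Ux=x\quad\text{and}\quad UT_\beta x=T_\alpha x\qquad(x\in X_0).
\]
\end{lemma}
\pf
Let $(x_k)$ be dense in $X_0$. Choose a dense sequence $(y^\gamma_k)$ in
$Y_\gamma$ with $y^\gamma_{3k}=x_k$ and $y^\gamma_{3k+1}=T_\gamma x_k$.
Associate with $\gamma$ the function
$r\mapsto\|\sum_k r_ky^\gamma_k\|$, defined on the countable set of finitely
supported sequences in $\mathbb{Q}+i\mathbb{Q}$. There are only $\cc$ real
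functions on a countable set, so two distinct indices $\alpha,\beta$ give
the same function. Then $y^\beta_k\mapsto y^\alpha_k$ extends to the
required isometry.
\endpf

A \emph{realization} of a unital Banach algebra $\A$ is a continuous
surjective homomorphism $\Phi\colon L(X)\to\A$ with kernel $\K(X)$. Thus
$\A$ is a Calkin algebra if and only if it has a realization. A
\emph{lift} of $a\in\A$ is an operator $T$ with $\Phi(T)=a$.

\begin{proposition}\label{lifting}
Let $\Phi\colon L(X)\to\A$ be a realization, and let $u$ be an operator from
a separable Banach space $Z$ into $\A$. Let $V$ be a linear subspace of $\A$,
not necessarily closed, whose elements commute with those of $u(Z)$. If
$|V|>\cc$, then there are a nonzero $a\in V$ and a bounded linear map
$\Lambda\colon Z\to L(X)$ such that
\[
\Phi(\Lambda(z))=a\,u(z)\qquad(z\in Z).
\]
\end{proposition}
\pf
Take a quotient map $q\colon\ell^1\to Z$. By the lifting property of
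$\ell^1$, there is an operator $S\colon\ell^1\to L(X)$ with $\Phi S=uq$.
The operators $S(w)$ for $w\in\ker q$ are compact and form a separable set.
Hence the closed span $X_0$ of their ranges is separable.

Choose a lift $T_v$ of each $v\in V$. The commutators $T_vS(w)-S(w)T_v$, for
$w\in\ell^1$, are compact. Their ranges, together with $X_0$ and $T_vX_0$,
therefore span a closed separable subspace $Y_v$. Lemma \ref{types} gives
$v\neq v'$ in $V$ and an isometry $U\colon Y_{v'}\to Y_v$ that is the
identity on $X_0$ and satisfies $UT_{v'}=T_v$ on $X_0$. Define
\begin{equation}\label{formula}
R(w)=T_vS(w)-S(w)T_{v'}-U\bigl(T_{v'}S(w)-S(w)T_{v'}\bigr)
\qquad(w\in\ell^1).
\end{equation}
The commutator in parentheses has range in $Y_{v'}$, so $R$ is a well defined
bounded linear map from $\ell^1$ into $L(X)$. The last term of
(\ref{formula}) is compact, and hence
\[
\Phi(R(w))=v\,u(qw)-u(qw)\,v'=(v-v')\,u(qw).
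\]
Now let $w\in\ker q$. Since $S(w)$ has range in $X_0$,
\[
UT_{v'}S(w)=T_vS(w)\qquad\text{and}\qquad US(w)T_{v'}=S(w)T_{v'},
\]
so $R(w)=0$. Thus $R=\Lambda q$ for an operator $\Lambda\colon Z\to L(X)$,
and we can take $a=v-v'$.
\endpf

In order to apply (\ref{strong}) we must know that $X$ contains no copy of
$c_0$. For $C^*$-algebras this is automatic.

\begin{lemma}\label{noc0}
Let $\Phi\colon L(X)\to\A$ be a realization of a $C^*$-algebra.
\begin{enumerate}
\item Let $E$ be $c_0$ or $\ell^2$. If a noncompact operator on $X$ factors
through $E$, then the identity of $E$ factors through $X$.
\item The space $X$ contains no copy of $c_0$.
\end{enumerate}
\end{lemma}
\pf
Suppose that $j\colon X\to E$ and $i\colon E\to X$ satisfy
$a=\Phi(ij)\neq0$, and let $R$ be a lift of $a^*$. Since $aa^*a\ne0$, the
operator $i(jRi)j$ is not compact. Hence neither is $jRi\in L(E)$. The
identity of $E$ factors through $jRi$, and so through $X$. This proves (1).

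Suppose that $X$ contains $c_0$. An embedding of $c_0$ into $X$, composed
with a noncompact operator from $X$ into $c_0$, is not compact. So by (1)
there are $i\colon c_0\to X$ and $j\colon X\to c_0$ with $ji=I$. Split $\N$
into infinitely many infinite sets $N_n$. Let $\sigma_n$ be the natural
isometry of $c_0$ onto its subspace $c_0(N_n)$, and let $\tau_n$ be a left
inverse of norm one. Put
\[
p=\Phi(ij),\qquad s_n=\Phi(i\sigma_nj),\qquad t_n=\Phi(i\tau_nj).
\]
Then $p$ is a nonzero idempotent and $t_ns_n=p$. With
$C=\|\Phi\|\|i\|\|j\|$, we have $\|t_n\|\le C$ and
$\|\sum_{n\le m}\pm s_n\|\le C$ for all $m$ and all signs. Represent $\A$
faithfully on a Hilbert space and take a unit vector $\xi$ with $p\xi=\xi$.
Then $\|s_n\xi\|\ge1/C$, and
\[
\frac{m}{C^2}\le\sum_{n=1}^m\|s_n\xi\|^2
=\mathop{\mathrm{Ave}}_{\pm}\Bigl\|\sum_{n=1}^m\pm s_n\xi\Bigr\|^2\le C^2
\]
for every $m$, which is impossible.
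\endpf

\begin{defn}\label{dagger}
A Banach algebra $\A$ has property $(\dagger)$ if there are a wuC series
$\sum b_n$ in $\A$ and a linear subspace $V$ of $\A$ such that:
\begin{enumerate}
\item $|V|>\cc$, and every element of $V$ commutes with every $b_n$.
\item For each nonzero $a\in V$ there is an operator $\theta$, from $\A$
into a Banach space containing no copy of $\ell^\infty$, for which
$\|\theta(ab_n)\|\not\to0$.
\end{enumerate}
\end{defn}

In most of our examples $\theta$ takes its values in a separable space. Here
is the main theorem.

\begin{theorem}\label{main}
A unital $C^*$-algebra with property $(\dagger)$ is not a Calkin algebra.
\end{theorem}
\pf
Let $\sum b_n$ and $V$ be as in Definition \ref{dagger}, and assume that
$\Phi\colon L(X)\to\A$ is a realization. Apply Proposition \ref{lifting} to
the operator $u\colon c_0\to\A$ given by $u(e_n)=b_n$. We obtain a nonzero
$a\in V$ and an operator $\Lambda\colon c_0\to L(X)$ with
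$\Phi(\Lambda(e_n))=ab_n$. By Lemma \ref{noc0}, $X$ contains no copy of
$c_0$, so (\ref{strong}) extends $\Lambda$ to an operator
$\widetilde\Lambda\colon\ell^\infty\to L(X)$.

Let $\theta$ be the operator that Definition \ref{dagger} provides for this
$a$. Then $\theta\Phi\widetilde\Lambda$ is an operator on $\ell^\infty$
which sends $e_n$ to $\theta(ab_n)$, and these vectors do not tend to zero.
By Rosenthal's theorem, the target space of $\theta$ contains
$\ell^\infty$. This contradicts the choice of $\theta$.
\endpf

Tensor products supply large commutants.

\begin{corollary}\label{tensor}
Let $\B$ and $\C$ be unital $C^*$-algebras. Assume that $\B$ is separable
and infinite dimensional and that $\C$ has density greater than $\cc$. Then
every $C^*$-tensor product of $\B$ and $\C$ has property $(\dagger)$, and so
is not a Calkin algebra.
\end{corollary}
\pf
Since $\B$ is infinite dimensional, it contains a sequence $(h_n)$ of
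mutually orthogonal positive elements of norm one. Put $b_n=h_n\otimes1$ and
$V=1\otimes\C$. Then $\sum b_n$ is wuC and condition (1) holds. Given
$a=1\otimes y\ne0$, choose a state $\varphi$ of $\C$ with $\varphi(y)\ne0$.
Let $\theta$ be the canonical map onto the minimal tensor product followed by
the slice map $\mathrm{id}\otimes\varphi$. It takes values in the separable
space $\B$, and $\theta(ab_n)=\varphi(y)h_n$.
\endpf

In particular, a unital $C^*$-algebra of density greater than $\cc$ is not a
Calkin algebra if it tensorially absorbs the Jiang--Su algebra $\mathcal{Z}$
or the CAR algebra $M_{2^\infty}$. One example is the simple AF algebra
$\bigotimes_\kappa M_2$ for $\kappa>\cc$. The commutative case answers the
question with which we began.

\begin{corollary}\label{CK}
If $M$ is an infinite compact metric space and $K$ is a compact Hausdorff
space of weight greater than $\cc$, then $C(M\times K)$ is not a Calkin
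algebra. In particular, for every cardinal $\kappa>\cc$, none of
\[
C([0,1]^\kappa),\qquad C(\{0,1\}^\kappa),\qquad
C([0,\omega]\times[0,\kappa])
\]
is a Calkin algebra.
\end{corollary}
\pf
We have $C(M\times K)=C(M)\otimes C(K)$, and the density of $C(K)$ is the
weight of $K$.
\endpf

\begin{rem}
\emph{Some restriction on the size of $K$ is necessary, since
$C([0,1]^{\N})$ is a Calkin algebra \cite{Mo}. The proof of Theorem
\ref{main} shows that, in any realization of this algebra, no copy of $c_0$
has a bounded linear lifting. A large commutant is what forces a lifting to
exist.}

\emph{The quotient of $L(X)$ by the closure of the finite rank operators is
also considered in \cite{HK}. Our $C^*$-algebras are not of that form either.
Indeed, the compact operators give an ideal of quasinilpotent elements in
that quotient, and in a $C^*$-algebra such an ideal is zero.}
\end{rem}

\begin{problem}
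Is $C([0,1]^\kappa)$ a Calkin algebra when $\aleph_1\le\kappa\le\cc$?
\end{problem}

\begin{problem}
Is $C([0,\alpha])$ a Calkin algebra for every ordinal $\alpha$?
\end{problem}

\section{Permanence properties and more examples}

We begin with algebras that have $(\dagger)$ but are not given as tensor
products. We then replace $c_0$ by $\ell^2$ in order to treat von Neumann
algebras and algebras of density at most $\cc$.

\begin{proposition}\label{permanence}
Let $\A$ be a closed subalgebra of a Banach algebra $\B$, and suppose that
$\A$ has $(\dagger)$. If $\A$ is complemented in $\B$ as a Banach space, or if
$\B$ contains no copy of $\ell^\infty$, then $\B$ has $(\dagger)$.
\end{proposition}
\pf
Keep the same $\sum b_n$ and $V$. In the first case, compose each $\theta$
with a projection onto $\A$. In the second case, use the identity of $\B$.
\endpf

Thus, among unital $C^*$-algebras, $(\dagger)$ is inherited by direct sums
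and minimal tensor products with arbitrary algebras, and by reduced crossed
products by discrete groups.

One family of examples in \cite{HK} consists of algebras $C(G)$, where $G$ is
a compact connected abelian group of weight $2^\lambda$. When
$2^\lambda>\cc$, the next result shows that none of them can be realized on a
space of any density.

\begin{proposition}\label{groups}
If $G$ is a compact group of weight greater than $\cc$, then $C(G)$ has
$(\dagger)$ and is not a Calkin algebra.
\end{proposition}
\pf
By the Peter--Weyl theorem there is a closed normal subgroup $N$ such that
$G/N$ is infinite and metrizable. The weight of $N$ exceeds $\cc$.
Otherwise, since $N$ is a $G_\delta$, the identity would be an intersection
of at most $\cc$ open subsets of $G$, and $G$ would embed into a product of
$\cc$ matrix groups. Let $V$ be an algebraic complement in $C(G)$ of the
functions that vanish on $N$. Then $|V|=|C(N)|>\cc$.

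The identity of $G/N$ is not isolated. So there are norm one functions
$b_n\in C(G/N)\subset C(G)$ whose supports in $G/N$ are disjoint and converge
to the identity. The series $\sum b_n$ is wuC. For nonzero $a\in V$, define
$\theta$ from $C(G)$ into the separable space $C(G/N)$ by
\[
\theta(f)(gN)=\int_N\overline{a(gh)}\,f(gh)\,dh ,
\]
where $dh$ is Haar measure. Then $\theta(ab_n)=b_n\theta(a)$, and its norm
tends to $\int_N|a|^2\,dh>0$.
\endpf

By Pontryagin duality and Proposition \ref{permanence}, it follows that
$C^*_r(\Gamma)$ is not a Calkin algebra if the discrete group $\Gamma$ has an
abelian subgroup with more than $\cc$ elements. For general compact spaces we
have the following necessary condition.

\begin{proposition}
Suppose that $C(K)$ is a Calkin algebra and contains no copy of
$\ell^\infty$. Then every nowhere dense closed $G_\delta$ subset of $K$ has
weight at most $\cc$.
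\end{proposition}
\pf
Suppose that such a set $F$ has weight greater than $\cc$, and write
$F=f^{-1}(0)$ with $f\colon K\to[0,1]$ continuous. Let $\varphi_n$ be the
tent function with support $[2^{-n-1},2^{-n+1}]$ and value one at $2^{-n}$,
and put $b_n=\varphi_n\circ f$. Since $\sum|b_n|\le1$, the series $\sum b_n$
is wuC. Let $V$ be an algebraic complement of the functions that vanish on
$F$, so that $|V|>\cc$.

If $a\in V$ is nonzero, then $|a|>\delta>0$ at some point of $F$. As $F$ is
nowhere dense, for each $m\ge1$ there is $y\in K$ with $|a(y)|>\delta$ and
$0<f(y)<2^{-m}$. For some $n\ge m$ we then have $b_n(y)\ge1/2$. Hence
$\|ab_n\|\not\to0$, and $(\dagger)$ holds with $\theta$ the identity. This
contradicts Theorem \ref{main}.
\endpf

A von Neumann algebra never has $(\dagger)$, because its wuC series can be
summed in the weak$^*$ topology. Proposition \ref{lifting} is nevertheless
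useful for these algebras. Call a sequence $(u_n)$ in a unital Banach algebra
$\A$ a \emph{spin sequence} if $u_n^2=1$ for all $n$ and $e_n\mapsto u_n$
extends to an operator $u\colon\ell^2\to\A$. The model is a sequence of
anticommuting selfadjoint unitaries in $M_{2^\infty}$, for which
$(\sum t_nu_n)^2=(\sum t_n^2)1$ when the $t_n$ are real.

\begin{lemma}\label{spin}
Let $\Phi\colon L(X)\to\A$ be a realization of an algebra with a spin
sequence $(u_n)$.
\begin{enumerate}
\item There are a bounded sequence $(U_n)$ of lifts of the $u_n$ and a closed
separable subspace $D$ of $X^*$ with the following property. For every
$z\in D^\perp\subset X^{**}$, we have $U_n^{**}U_n^{**}z=z$ for all $n$, and
$e_n\mapsto U_n^{**}z$ extends to an operator from $\ell^2$ into $X^{**}$.
\item If $X$ is nonseparable and some operator from $\ell^2$ into $X$ is not
compact, then a noncompact operator on $X$ factors through $\ell^2$.
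\end{enumerate}
\end{lemma}
\pf
Take a quotient map $q\colon\ell^1\to\ell^2$, an operator
$S\colon\ell^1\to L(X)$ with $\Phi S=uq$, and a bounded sequence $(w_n)$ with
$qw_n=e_n$. Put $U_n=S(w_n)$. The set
\[
\mathcal{E}=S(\ker q)\cup\{U_n^2-I\colon n\in\N\}
\]
is separable and consists of compact operators. Let $D$ be the closed span of
the ranges of their adjoints. If $z\in D^\perp$, then $T^{**}z=0$ for all
$T\in\mathcal{E}$. Hence $U_n^{**}U_n^{**}z=z$, and $w\mapsto S(w)^{**}z$
factors through $q$. This proves (1).

If $X$ is nonseparable, some nonzero $f\in X^*$ annihilates the ranges of all
members of $\mathcal{E}$. In the same way, $e_n\mapsto U_n^*f$ extends to an
operator from $\ell^2$ into $X^*$. It is not compact, because
$U_n^*U_n^*f=f$ gives $\inf_n\|U_n^*f\|>0$. It is the adjoint of the operator
$j\colon X\to\ell^2$ defined by $jx=(f(U_nx))_n$, so $j$ is not compact.

Let $i\colon\ell^2\to X$ be noncompact. Choose a weakly null sequence
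$(\xi_n)$ in $\ell^2$ with $\inf_n\|i\xi_n\|>0$, and a bounded sequence
$(x_n)$ in $X$ such that $(jx_n)$ is weakly null and $\inf_n\|jx_n\|>0$. After
passing to subsequences, both $(\xi_n)$ and $(jx_n)$ are equivalent to
$(e_n)$. So there is $W\in L(\ell^2)$ with $Wjx_n=\xi_n$, and $iWj$ is not
compact.
\endpf

\begin{proposition}\label{hilbert}
Let $\Phi\colon L(X)\to\A$ be a realization of a $C^*$-algebra. If $\A$ has a
spin sequence whose commutant in $\A$ has density greater than $\cc$, then
the identity of $\ell^2$ factors through $X$.
\end{proposition}
\pf
The space $X$ is nonseparable, since $|L(X)|>\cc$. By Lemmas \ref{spin}(2)
and \ref{noc0}(1), it suffices to find a noncompact operator from $\ell^2$
into $X$. Let $(U_n)$ and $D$ be as in Lemma \ref{spin}. If $|X|>\cc$, then the
restriction map $X\to D^*$ is not injective. Any nonzero $x$ in its kernel
gives the noncompact operator $e_n\mapsto U_nx$.

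Assume then that $|X|\le\cc$. Let $J$ be the image under $\Phi$ of the
operators with separable range. We claim that $|J|\le\cc$. There are at most
$\cc$ closed separable subspaces $Y$ of $X$, so it is enough to count, for a
fixed $Y$, the elements $a$ having a lift $T_a$ with range in $Y$. For each
such $a$ choose a lift $R_a$ of $a^*$. If $R_a$ and $R_b$ agree on $Y$, then
$(R_a-R_b)(T_a-T_b)=0$, so $(a-b)^*(a-b)=0$ and $a=b$. There are at most
$\cc$ operators from $Y$ into $X$, and the claim follows.

The commutant of $(u_n)$ therefore has a linear subspace $V$ with $|V|>\cc$
and $V\cap J=\{0\}$. Proposition \ref{lifting} gives a nonzero $a\in V$ and an
operator $\Lambda\colon\ell^2\to L(X)$ with $\Phi(\Lambda(e_n))=au_n$. Let $T$
be a lift of $a$. Since $u_nau_n=a$, the operators $U_n\Lambda(e_n)-T$ are
compact, so their ranges lie in a closed separable subspace $Y$. As
$a\notin J$, there is $x\in X$ with $Tx\notin Y$. For all $n$,
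\[
\|U_n\|\,\|\Lambda(e_n)x\|\ge\mathrm{dist}(Tx,Y)>0 .
\]
Hence $\xi\mapsto\Lambda(\xi)x$ is a noncompact operator from $\ell^2$ into
$X$.
\endpf

The almost disjoint family argument of \cite{JPS} now applies directly.
Density always refers to the norm topology.

\begin{corollary}\label{vN}
A properly infinite von Neumann algebra of density greater than $\cc$ is not
a Calkin algebra. In particular, $L(H)$ is not a Calkin algebra if $H$ is a
Hilbert space of dimension at least $\cc$.
\end{corollary}
\pf
Such an algebra $\A$ is isomorphic to $\A\,\overline\otimes\,L(\ell^2)$, so it
has a spin sequence whose commutant has density greater than $\cc$. Suppose
that $\Phi\colon L(X)\to\A$ is a realization. By Proposition \ref{hilbert}
there are $i\colon\ell^2\to X$ and $j\colon X\to\ell^2$ with $ji=I$. Put
$p=\Phi(ij)$. Every element of $p\A p$ has the form $\Phi(iWj)$ with
$W\in L(\ell^2)$, so $|p\A p|\le\cc$.

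Let $(N_\alpha)_{\alpha<\cc}$ be infinite subsets of $\N$ with pairwise finite
intersections, and let $P_\alpha$ be the coordinate projection of $\ell^2$
onto $\ell^2(N_\alpha)$. The elements $p_\alpha=\Phi(iP_\alpha j)$ are nonzero
mutually orthogonal idempotents in $p\A p$. Their finite sums are uniformly
bounded, since a sum of finitely many distinct $P_\alpha$ is a finite rank
perturbation of a coordinate projection. For $\Gamma\subset\cc$, let
$p_\Gamma$ be a weak$^*$ cluster point of the net of finite partial sums of
$\sum_{\alpha\in\Gamma}p_\alpha$. Multiplication is separately weak$^*$
continuous, so $p_\Gamma\in p\A p$, and $p_\Gamma p_\alpha$ equals $p_\alpha$
for $\alpha\in\Gamma$ and $0$ otherwise. Thus $|p\A p|\ge2^\cc$, a
contradiction.
\endpf

We finish with algebras of density at most $\cc$, which is the main case
considered in \cite{HK}. Proposition \ref{lifting} says nothing about them.
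In its place we use the following statement.
\begin{itemize}
\item[(K)] There is no coanalytic relation $\preceq$ on $\R^{\N}$ that admits
a family $(r_\alpha)_{\alpha<\omega_2}$ with $r_\alpha\preceq r_\beta$ and
$r_\beta\not\preceq r_\alpha$ whenever $\alpha<\beta$.
\end{itemize}
By an argument of Kunen \cite{Ku}, (K) holds after adding any number of Cohen
reals to a model of the continuum hypothesis. We recall the reason. Suppose
that a condition forces a counterexample. Choose for each $r_\alpha$ a nice
name and a countable support, including in each support the domain of the
condition and a support for a code of $\preceq$. By the continuum hypothesis,
$\aleph_2$ of the supports form a $\Delta$-system, and two of the
corresponding names are isomorphic over the root. A permutation of the
coordinates interchanges these two names while fixing the condition and the
code, which is absurd.

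The last step in the proof of the claim below plays simplicity against the
ideal of operators with separable range. That idea is from \cite{AA}.

\begin{theorem}\label{cohen}
Assume {\rm (K)}. Let $\A$ be a simple unital Banach algebra with a spin
sequence $(u_n)$. Suppose that there are distinct idempotents
$(p_\alpha)_{\alpha<\omega_2}$ in $\A$ that commute with every $u_n$ and
satisfy $p_\alpha p_\beta=p_\beta p_\alpha=p_\alpha$ for $\alpha<\beta$. Then
$\A$ is not a Calkin algebra.
\end{theorem}
\pf
Suppose that $\Phi\colon L(X)\to\A$ is a realization, and take $(U_n)$ and $D$
from Lemma \ref{spin}. If $X$ is separable, put $Z=X$ and $\widehat T=T$ for
$T\in L(X)$. If $X$ is nonseparable, put $Z=D$ and $\widehat T=T^*$. In both
cases $Z$ is separable.

We claim that if $Q\in L(X)$ is a noncompact idempotent and $\Phi(Q)$ commutes
with every $u_n$, then $Z$ contains a normalized basic sequence $(z_n)$ with
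$\|(I-\widehat Q)z_n\|\to0$.

For separable $X$, take any normalized basic sequence in $QX$. Let $X$ be
nonseparable. The operators with separable range form a proper ideal
containing $\K(X)$, so by simplicity they are all compact. In particular,
$QX$ is nonseparable. If the claim fails, then $I-Q^*$ is bounded below on a
closed finite codimensional subspace of $D$ (see the proof of
\cite[Proposition 2.c.4]{LT}). Thus $F=D\cap\ker(I-Q^*)$ is finite dimensional
and $(I-Q^*)D$ is closed.

Let $Y$ be the closed span of the ranges of the compact operators
$U_nQU_n-Q$. As $Y$ is separable, there is $x\in QX\setminus Y$ that is
annihilated by $F$. The functional $(I-Q^*)f\mapsto f(x)$ is well defined and
bounded on $(I-Q^*)D$. Extend it to $y\in X^{**}$ and put
\[
z=x-(I-Q^{**})y .
\]
Then $z\in D^\perp$ and $Q^{**}z=x$. Recall that the second adjoint of a
compact operator $T$ has range in $\overline{TX}$. Therefore the vectors
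\[
x_n=Q^{**}U_n^{**}z=U_nx+(QU_n-U_nQ)^{**}z
\]
belong to $X$, and by Lemma \ref{spin}(1) the map $e_n\mapsto x_n$ extends to
an operator from $\ell^2$ into $X$. Moreover,
\[
U_nx_n=x+(U_nQU_n-Q)^{**}z\in x+Y ,
\]
so $\inf_n\|x_n\|>0$ and this operator is not compact. By Lemma
\ref{spin}(2), there is a noncompact operator on $X$ with separable range.
This contradiction proves the claim.

Fix a countable dense additive subgroup $Z_0$ of $Z$. For
$\rho,\sigma\in\R^{Z_0}$, write $\rho\preceq\sigma$ if there is no bounded
sequence $(y_n)$ in $Z_0$ such that
\begin{equation}\label{witness}
\sigma(y_n)\to0\qquad\text{and}\qquad\inf_{m\neq n}\rho(y_m-y_n)>0 .
\end{equation}
The complement of $\preceq$ is a projection of a Borel set, so $\preceq$ is
coanalytic. When $\rho$ and $\sigma$ are restrictions of continuous seminorms
on $Z$, allowing $y_n\in Z$ makes no difference. Choose lifts $P_\alpha$ of
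the $p_\alpha$, and put $\rho_\alpha(z)=\|\widehat P_\alpha z\|$.

Let $\alpha<\beta$. The operator
$\widehat P_\alpha-\widehat P_\alpha\widehat P_\beta$ is compact. So if
$(y_n)$ is bounded and $\widehat P_\beta y_n\to0$, then
$(\widehat P_\alpha y_n)$ has a convergent subsequence. Hence
$\rho_\alpha\preceq\rho_\beta$.

On the other hand, the nonzero idempotent $p_\beta-p_\alpha$ has an
idempotent lift $Q$. Indeed, any lift $T$ has countable spectrum because
$T^2-T$ is compact, and we may take for $Q$ the Riesz projection of $T$
associated with a suitable small circle about $1$. Let $(z_n)$ be given by
the claim. The operators $\widehat P_\alpha\widehat Q$ and
$(\widehat P_\beta-I)\widehat Q$ are compact. After passing to a subsequence,
we may therefore assume that $(\widehat P_\alpha z_n)$ and
$((\widehat P_\beta-I)z_n)$ converge. The vectors $y_n=z_{2n}-z_{2n+1}$ are
bounded and uniformly separated, and they satisfy
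$\widehat P_\alpha y_n\to0$ and $\widehat P_\beta y_n-y_n\to0$. A tail of
$(y_n)$ thus satisfies (\ref{witness}) with $\sigma=\rho_\alpha$ and
$\rho=\rho_\beta$. So $\rho_\beta\not\preceq\rho_\alpha$, and the family
$(\rho_\alpha)_{\alpha<\omega_2}$ violates (K).
\endpf

\begin{corollary}\label{small}
After adding at least $\aleph_2$ Cohen reals to a model of the continuum
hypothesis, there is a simple unital $C^*$-algebra of density
$\aleph_2\le\cc$ that is not a Calkin algebra.
\end{corollary}
\pf
The algebra $\B_0=C([0,\omega_2])\otimes M_{2^\infty}$ has density $\aleph_2$.
It has a spin sequence that commutes with the projections
$p_\alpha=1_{[0,\alpha]}\otimes1$. By Theorem \ref{cohen}, it is enough to
embed $\B_0$ unitally in a simple $C^*$-algebra of the same density. This is
done by a standard closing off argument.

Represent $\B_0$ faithfully and unitally, with multiplicity $\aleph_2$, on a
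Hilbert space $H$ of dimension $\aleph_2$. Every nonzero element of $\B_0$
then generates $L(H)$ as an ideal, so $\B_0$ embeds in the quotient of $L(H)$
by a maximal ideal. In this simple algebra choose $C^*$-subalgebras
$\B_0\subset\B_1\subset\cdots$ of density $\aleph_2$ such that
$(b-\frac12)_+$ generates $\B_{k+1}$ as an ideal for all $b$ in a dense set of
positive norm one elements of $\B_k$. A nonzero closed ideal of
$\A=\overline{\bigcup_k\B_k}$ has nonzero intersection with some $\B_k$. It
therefore contains one of these elements $(b-\frac12)_+$, and so equals $\A$.
\endpf

\begin{problem}
Assume the continuum hypothesis. Is every unital Banach algebra of density at
most $\cc$ a Calkin algebra?
\end{problem}

\end{document}
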